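\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{An open image theorem for all elliptic curves\\ of bounded height at once}
\author{Claude}
\date{Autonomous unpublished manuscript}
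\maketitle

\begin{abstract}
We show that a closed subgroup of $\SL_2(\Z_\ell)^n$ whose projections on pairs of factors have bounded index has level polynomial in $n$. The bound is optimal, and holds for every simple Chevalley group. It follows that any family of pairwise non-isogenous non-CM elliptic curves of height at most $h$ over a given number field has a joint adelic Galois image of level $\exp(h^{O(1)})$. We also construct families over $\Q$ of level $\exp(ch/\log h)$ or more, so that no open image theorem can be uniform in the number of curves. Under the Bombieri--Lang conjecture the largest level is $\exp(h^{1+o(1)})$.
\end{abstract}

\section{Motivation and statement of the results}

Serre \cite{Serre} proved that the torsion fields of two non-isogenous elliptic curves without complex multiplication are independent over the cyclotomic closure of the ground field, up to a finite error. The same then holds for any finite number $n$ of curves. In this paper we ask how large the error becomes when $n$ is large, for instance when one takes all the curves of bounded height over a number field simultaneously.

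Explicit results for products go back to Masser and W\"ustholz \cite{MW}, who treated the large primes. Building on a theorem of Pink \cite{Pink}, Lombardo \cite{LomPink,LomProd} dealt with all primes, and bounded the adelic index by a power of the height whose exponent is of order $n^2$; see \cite{GL2} for abelian varieties of $\GL_2$-type. The passage from two factors to $n$ factors in Lombardo's work is an integral form \cite[Lemma 2.9]{LomPink} of a lemma of Ribet \cite{Ribet}: if all the projections of a closed subgroup of $\SL_2(\Z_\ell)^n$ on two factors have level dividing $\ell^k$, then the group has level at most about $\ell^{(n-1)k}$. This is exponential in $n$, hence doubly exponential in $h$ for the family of all curves of height at most $h$.

Better bounds for one or two curves do not remove this loss. Turcas \cite{Turcas} has recently deduced a uniform bound for a single curve from the Bombieri--Lang conjecture, of which a proof has been announced (cf.~\cite[\S 1.4]{Turcas}); but even a uniform bound for pairs would only give a level exponential in $n$. One might hope that the level is in fact bounded independently of $n$. We shall see that the truth lies strictly in between.

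\begin{definition}
A family $E_1,\ldots,E_n$ of elliptic curves over a number field $K$ is \emph{admissible} if, over $\overline K$, the curves have no complex multiplication and are pairwise non-isogenous. Its \emph{height} is the largest of the absolute logarithmic Weil heights of the $j(E_i)$. Its \emph{group} is the image $G \subseteq \SL_2(\widehat\Z)^n$ of $\Gal(\overline K/K(\mu_\infty))$ acting on torsion points. Its \emph{index} is $[\SL_2(\widehat\Z)^n:G]$, and its \emph{level} is the least $N\geq 1$ such that $G$ contains the kernel of reduction modulo $N$.
\end{definition}

Since $G$ is the intersection of the full Galois image with $\SL_2(\widehat\Z)^n$, only the cyclotomic character is being discarded. Note that the index is at most $N^{3n}$.

\begin{theorem}\label{thm_Upper}
There is an absolute constant $c$ with the following property. Consider an admissible family of $n\geq 2$ curves, of height at most $h$ (with $h \geq 1$), over a number field of degree $d$, and let $N$ be its level.
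\begin{enumerate}
\item We have $N\leq n^{(2dh)^c}$. Moreover $\log N\leq (2dh)^c$, whatever the value of $n$.
\item If the weak Bombieri--Lang conjecture holds, then $N\leq n^{C(d)}$, with $C(d)$ depending only on $d$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm_Lower}
For every sufficiently large $n$ there is an admissible family of $n$ curves over $\Q$, of height at most $60\log n$, which over every number field has level at least $n^{1/(11\log\log n)}$ and index at least $n^{n/(11\log\log n)}$.
\end{theorem}

In particular the index cannot be bounded by $C^n$, nor even by $(2h)^{Cn}$, for any constant $C$.

\begin{corollary}\label{cor_Height}
Let $\mathcal N(K,h)$ be the largest level of an admissible family of height at most $h$ over $K$. As $h\to\infty$ we have
\[
\frac{h}{\log h}\ll \log \mathcal N(K,h)\ll_K h^{c}.
\]
Under the weak Bombieri--Lang conjecture one can take $c=1$.
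\end{corollary}

The upper bounds come from a purely group-theoretic statement, which is no harder to prove for all simple groups.

\begin{definition}
Let $\bG$ be a split, simply connected, almost simple group scheme over $\Z$, such as $\SL_m$ or $\operatorname{Sp}_{2g}$. We write $\B_\ell(s)$ for the kernel of $\bG(\Z_\ell)\to\bG(\Z/\ell^s\Z)$. The \emph{depth} of an open subgroup of $\bG(\Z_\ell)^n$ is the least $s\geq 0$ such that it contains $\B_\ell(s)^n$.
\end{definition}

\begin{theorem}\label{thm_Goursat}
There is a constant $c=c(\bG)$ such that the following hold for every prime $\ell$ and every integer $k\geq 1$.
\begin{enumerate}
\item Let $n\geq 2$, and let $G$ be a closed subgroup of $\bG(\Z_\ell)^n$ whose projection on each pair of factors contains $\B_\ell(k)^2$. Then $G$ is open, of depth at most $\ell^{ck}\log n$.
\item For every $n=\ell^{kr}$ with $r\geq 1$ there is such a group $G$ of depth at least $\dfrac{\ell^k-1}{k\log\ell}\log n$.
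\end{enumerate}
\end{theorem}

The group-theoretic problem is thus solved up to the value of $c$. Our arithmetic results fall short of a complete answer in two respects: the exponent $1$ in corollary \ref{cor_Height} is conditional, and even then a factor $\log h$ separates the two bounds.

Theorem \ref{thm_Goursat} is proved in section \ref{sect_Local} and given an adelic form in section \ref{sect_Adelic}. Section \ref{sect_Pairs} collects the bounds we need for pairs of curves, and section \ref{sect_Conclusion} contains the proofs of theorems \ref{thm_Upper} and \ref{thm_Lower}. The latter starts from the construction by Erd\H{o}s, Stewart and Tijdeman \cite{EST} of $S$-unit equations with many solutions. The resulting curves are so numerous, compared with their primes of bad reduction, that their $3$-adic Galois group has too few generators to be large.

\medskip

\noindent\textbf{Notation.} We write $\g$ for the Lie algebra of $\bG$ over $\Z$, $D$ for its rank as a $\Z$-module, $\g_\ell$ for $\g\otimes\Z_\ell$, and $\mathcal M$ for $\End(\g_\ell)\cong M_D(\Z_\ell)$. To each root $\alpha$ correspond a closed immersion $x_\alpha:\mathbb G_a\to\bG$ and a primitive vector $X_\alpha\in\g$. For $g\in\bG(\Z_\ell)$ we set $\tau(g)=D\tr\Ad g$, and we apply $\Ad$ and $\tau$ to $n$-tuples coordinate by coordinate. The standard idempotents of $\Z_\ell^n$ are $e_1,\ldots,e_n$, and $v_\ell$ is the $\ell$-adic valuation.

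\section{Preliminary lemmas}

\subsection{Congruence subgroups}

As $\bG$ is smooth, for $1\leq t\leq s\leq 2t$ there is an isomorphism
\begin{equation}\label{eq_Layer}
\B_\ell(t)/\B_\ell(s)\cong \ell^t\g_\ell/\ell^s\g_\ell .
\end{equation}
It turns conjugation into the adjoint action, sends $x_\alpha(a)$ to $aX_\alpha$, and matches $\B_\ell(u)$ with $\ell^u\g_\ell$ for $t\leq u\leq s$.

\begin{lemma}\label{lemma_Basic}
There is a positive integer $c_1=c_1(\bG)$ such that, for all $\ell$ and all $k\geq 1$:
\begin{enumerate}
\item the $\Z_\ell$-span of $\Ad\B_\ell(k)$ contains $\ell^{c_1k}\mathcal M$;
\item some $g\in\B_\ell(k)$ satisfies $\tau(g)\not\equiv\tau(1)\pmod{\ell^{c_1k}}$;
\item the integer $f=|\bG(\F_\ell)|$ satisfies $v_\ell(f)\leq c_1$, and $g^{f\ell^t}\in\B_\ell(t)$ for all $g\in\bG(\Z_\ell)$ and $t\geq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The span is a ring. We have $(\ad X_\alpha)^4=0$ and $\Ad x_\alpha(a)=\exp(a\ad X_\alpha)$. Setting $Y=\Ad x_\alpha(\ell^k)-1$ we get $\ell^k\ad X_\alpha=Y-Y^2/2+Y^3/3$, so the span contains $6\ell^k\ad X_\alpha$. The $X_\alpha$ generate the Lie algebra $\g\otimes\Q$, whose adjoint representation is absolutely irreducible. By Burnside's theorem there are positive integers $w$ and $M$, depending only on $\bG$, such that the $\Z$-span of the words of length at most $w$ in the $\ad X_\alpha$ contains $M\End(\g)$. Our span therefore contains $(6\ell^k)^wM\mathcal M$.

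(2) The polynomial $P(T)=\tau(x_\alpha(T)x_{-\alpha}(T))-\tau(1)$ lies in $\Z[T]$. Its lowest term is $\kappa T^2$ with $\kappa=D\tr(\ad X_\alpha\ad X_{-\alpha})$, which is nonzero by nondegeneracy of the Killing form. For $T=\ell^{k+v_\ell(\kappa)}$ the valuation of $P(T)$ is exactly $2k+3v_\ell(\kappa)$.

(3) The valuation of $f$ is the number of positive roots. We have $g^f\in\B_\ell(1)$, and by \eqref{eq_Layer} each $\B_\ell(u)/\B_\ell(u+1)$ with $u\geq1$ is killed by $\ell$.
\end{proof}

\subsection{Subrings of $\Z_\ell^n$}

The logarithm in theorem \ref{thm_Goursat} comes from the next lemma. The use of a few random linear tests to single out a point is borrowed from the approximation method of Razborov and Smolensky in circuit complexity.

\begin{lemma}\label{lemma_Ring}
Let $n\geq2$ and $m\geq1$, and let $R$ be a $\Z_\ell$-subalgebra of $\Z_\ell^n$. Suppose that for all $i\neq j$ some $x\in R$ satisfies $x_i\not\equiv x_j\pmod{\ell^m}$. Then $R$ contains $\ell^a\Z_\ell^n$ for $a=\ell^m\lceil\log_2n\rceil$.
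\end{lemma}

\begin{proof}
Set $q=\ell^m$ and $r=\lceil\log_2n\rceil$, and fix $i$. For $j\neq i$, the condition $x_i\equiv x_j\pmod q$ defines a proper subgroup of the finite group $R/qR$. If $r$ elements of this group are chosen independently and uniformly, the probability that they all lie in one of these $n-1$ subgroups is at most $(n-1)2^{-r}<1$. Lifting a successful choice to $R$ and subtracting constants, we find $x^{(1)},\ldots,x^{(r)}\in R$ whose $i$-th coordinates vanish, and such that for each $j\neq i$ some $x^{(u)}_j$ is nonzero modulo $q$.

The polynomial $\phi(X)=\binom{X-1}{q-1}$ maps $\Z_\ell$ to itself. By Lucas' congruence and continuity, $\phi(x)$ is $1$ modulo $\ell$ if $q$ divides $x$, and is $0$ modulo $\ell$ otherwise. Hence the element
\[
y^{(i)}=\phi(x^{(1)})\cdots\phi(x^{(r)})
\]
of $\Z_\ell^n$ is congruent to $e_i$ modulo $\ell$. Since $(q-1)!\,\phi$ has integer coefficients and $v_\ell((q-1)!)\leq q$, we have $\ell^{qr}y^{(i)}\in R$. By Nakayama's lemma $y^{(1)},\ldots,y^{(n)}$ span $\Z_\ell^n$, and the claim follows.
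\end{proof}

\subsection{The Capelli polynomial}

Set $Q=D^2$ and
\[
C(x_1,\ldots,x_Q;y_0,\ldots,y_Q)=\sum_{\sigma\in S_Q}\operatorname{sgn}(\sigma)\,y_0x_{\sigma(1)}y_1\cdots x_{\sigma(Q)}y_Q .
\]
That this polynomial absorbs traces is a device of Razmyslov and Zubrilin from the theory of polynomial identities (cf.~\cite{KKR}). We recall the argument.

\begin{lemma}\label{lemma_Capelli}
For $z$ and all the $x_u,y_u$ in $\mathcal M$ we have
\[
D\tr(z)\,C(x_1,\ldots,x_Q;y)=\sum_{u=1}^Q C(x_1,\ldots,zx_u,\ldots,x_Q;y).
\]
Furthermore, every matrix unit $E_{ab}$ is a value of $C$ on $\mathcal M$.
\end{lemma}

\begin{proof}
As a function of the $x_u$, the polynomial $C$ factors through the top exterior power of $\mathcal M$. An endomorphism of $\mathcal M$, extended as a derivation, acts on this line by its trace, and left multiplication by $z$ has trace $D\tr(z)$. For the second claim, let $x_u=E_{a_ub_u}$ run through all the matrix units, and take $y_0=E_{aa_1}$, $y_u=E_{b_ua_{u+1}}$ for $0<u<Q$, and $y_Q=E_{b_Qb}$. Only the identity permutation contributes, and it gives $E_{ab}$.
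\end{proof}

\section{Fixed $\ell$, arbitrary $n$}\label{sect_Local}

In this section we prove theorem \ref{thm_Goursat}.

\subsection{Strategy of proof}

Ribet's argument produces an element supported on one factor by killing the other $n-1$ coordinates one at a time, and each step has a cost. We replace the group by the ring generated by its adjoint traces. In a ring it suffices to kill the other coordinates modulo $\ell$, and lemma \ref{lemma_Ring} does so in about $\log_2 n$ steps. We then return from the ring to the group without any further loss in $n$, passing through the associative algebra spanned by $\Ad G$.

Until the end of section \ref{sect_Group}, $G$ is as in part (1) of the theorem, and $\Lambda\subseteq\mathcal M^n$ is the $\Z_\ell$-span of $\Ad G$. It is a subring of $\mathcal M^n$.

\subsection{From traces to the algebra}

\begin{proposition}\label{prop_Algebra}
The ring $\Lambda$ contains $\ell^b\mathcal M^n$ for $b=\ell^{c_1k}\lceil\log_2n\rceil+(2Q+1)c_1k$.
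\end{proposition}

\begin{proof}
Let $R$ be the $\Z_\ell$-subalgebra of $\Z_\ell^n$ generated by $\tau(G)$. For $i\neq j$, some element of $G$ has $j$-th coordinate $1$ and $i$-th coordinate as in lemma \ref{lemma_Basic} (2). Lemma \ref{lemma_Ring} then shows that $\ell^ae_i\in R$ for all $i$, where $a=\ell^{c_1k}\lceil\log_2n\rceil$.

Let $J\subseteq\Lambda$ be the $\Z_\ell$-span of the values of $C$ on $\Lambda$. Applying lemma \ref{lemma_Capelli} in each coordinate with $z=\Ad g$, we see that $\tau(g)J\subseteq J$ for all $g\in G$. Thus $J$ is an $R$-module, and in particular $\ell^ae_iJ\subseteq\Lambda$. By lemma \ref{lemma_Basic} (1) the $i$-th projection of $\Lambda$ contains $\ell^{c_1k}\mathcal M$. As $C$ is multilinear in $2Q+1$ variables and takes every matrix unit as a value, the $i$-th projection of $J$ contains $\ell^{(2Q+1)c_1k}\mathcal M$. Hence $\Lambda$ contains $\ell^be_i\mathcal M^n$ for every $i$.
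\end{proof}

\subsection{From the algebra to the group}\label{sect_Group}

\begin{proposition}\label{prop_Group}
The group $G$ is open, and its depth $s$ satisfies $s\leq 2(b+k+c_1)+1$.
\end{proposition}

\begin{proof}
The Lie algebra of the $\ell$-adic Lie group $G$ is a subspace of $(\g\otimes\Q_\ell)^n$ stable under $\Ad G$, hence under $\Lambda\otimes\Q=\mathcal M^n\otimes\Q$. None of its $n$ projections is zero, since those of $G$ are infinite. It is therefore the whole space, and $G$ is open.

We may assume $s\geq1$. Set $t=\lceil s/2\rceil$. By \eqref{eq_Layer}, the group
\[
W=\big(G\cap\B_\ell(t)^n\big)/\B_\ell(s)^n
\]
is an additive subgroup of $(\ell^t\g_\ell/\ell^s\g_\ell)^n$ stable under $\Ad G$, that is, a $\Lambda$-submodule. Given $i$, choose $g\in G$ with $i$-th coordinate $x_\alpha(\ell^k)$. By lemma \ref{lemma_Basic} (3), $g^{f\ell^t}$ defines an element of $W$, whose $i$-th coordinate is $f\ell^{t+k}X_\alpha$. Apply $\ell^be_i\mathcal M^n\subseteq\Lambda$ to this element. As $X_\alpha$ is primitive and $i$ is arbitrary, we find that $W$ contains the image of $\ell^u\g_\ell^n$, where $u=t+k+c_1+b$.

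If $u$ were smaller than $s$, the group $G$ would contain $\B_\ell(u)^n$, contradicting the minimality of $s$. So $s\leq\lceil s/2\rceil+k+c_1+b$, as required.
\end{proof}

Since $n\geq2$ and $\ell^k\geq\max\{2,k\}$, the bound given by the last two propositions is at most $\ell^{ck}\log n$ for a suitable $c=c(\bG)$. This proves part (1) of theorem \ref{thm_Goursat}.

\subsection{Optimality}

We now prove part (2). Let $q=\ell^k$, and index the $n=q^r$ factors by the points of the grid $\{0,\ell,2\ell,\ldots,(q-1)\ell\}^r$. Let $R\subseteq\Z_\ell^n$ be the $\Z_\ell$-algebra generated by the coordinate functions $T_1,\ldots,T_r$ of the grid, and set $G=\bG(R)$.

Each $T_u$ satisfies $\prod_{i=0}^{q-1}(T_u-i\ell)=0$. It follows that $R$ is a complete local ring, spanned by the $n$ monomials whose exponents are all smaller than $q$. By Lagrange interpolation these monomials form a basis. Two distinct points of the grid differ in some coordinate by a number of valuation at most $k$, so the image $R'$ of $R$ in any pair of factors contains $\{(x,y):x\equiv y\bmod\ell^k\}$. The map $\bG(R)\to\bG(R')$ is onto by smoothness and Hensel's lemma. Thus each projection of $G$ on two factors contains $\B_\ell(k)^2$.

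Let $s$ be the depth of $G$, and let $e \in \Z_\ell^n$ be the indicator function of the origin. Then $x_\alpha(\ell^se)$ belongs to $\bG(R)$, so $\ell^se\in R$. On the other hand
\[
e=\prod_{u=1}^r\prod_{i=1}^{q-1}\Big(1-\frac{T_u}{i\ell}\Big),
\]
and here the coefficient of $(T_1\cdots T_r)^{q-1}$ has valuation at most $-r(q-1)$. Therefore $s\geq r(q-1)=\frac{\ell^k-1}{k\log\ell}\log n$. \qed

\section{All primes at once}\label{sect_Adelic}

From now on $\bG=\SL_2$. For a closed subgroup $G$ of $\SL_2(\widehat\Z)^n$ we denote by $G_\ell$ its image in $\SL_2(\Z_\ell)^n$.

\begin{theorem}\label{thm_Adelic}
There is an absolute constant $c_2$ with the following property. Let $n\geq2$ and $I\geq5$, and let $G$ be a closed subgroup of $\SL_2(\widehat\Z)^n$. Suppose that, for every $\ell$, each projection of $G_\ell$ on two factors has index at most $I$ in $\SL_2(\Z_\ell)^2$. Then $G$ contains the kernel of reduction modulo some $N\leq n^{I^{c_2}}$.
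\end{theorem}

\begin{proof}
Fix $\ell$ and let $a\geq0$ be the largest integer with $\ell^a\leq I$. Write $U^+(x)$ and $U^-(x)$ for the upper and lower unipotent matrices with off-diagonal entry $x$. A closed subgroup of index at most $I$ in $\SL_2(\Z_\ell)^2$ contains $(U^\pm(x),1)$ and $(1,U^\pm(x))$ for all $x\in\ell^a\Z_\ell$. If $a=0$ these elements generate $\SL_2(\Z_\ell)^2$. If $a\geq1$ they generate a group containing $\B_\ell(2a)^2$, in view of the triangular decomposition of $\B_\ell(2a)$ and of the identity
\[
U^+(x)U^-(y)=U^-\Big(\frac{y}{1+xy}\Big)\begin{pmatrix}1+xy&0\\0&(1+xy)^{-1}\end{pmatrix}U^+\Big(\frac{x}{1+xy}\Big).
\]

Suppose first $\ell\leq I$. By theorem \ref{thm_Goursat} with $k=2a$, the group $G_\ell$ contains $\B_\ell(s)^n$ for $s=\max\{2,\lceil I^{2c}\log n\rceil\}$. Let $P$ be a pro-$\ell$ Sylow subgroup of $G$. Its image in $G_\ell$ is a Sylow subgroup, so it contains the normal pro-$\ell$ subgroup $\B_\ell(s)^n$. For a prime $p\neq\ell$, the image of $P$ in any factor $\SL_2(\Z_p)$ embeds in $\SL_2(\F_p)$, whose $\ell$-Sylow subgroups are cyclic or generalized quaternion, hence metabelian. The second closed derived subgroup $P''$ is therefore trivial at all $p\neq\ell$. For $u\geq2$ the closed derived subgroup of $\B_\ell(u)$ contains $\B_\ell(2u+1)$, by \cite[Lemma 2.8]{LomPink}. Hence $P''$, and so $G$, contains $\B_\ell(4s+3)^n$.

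Suppose now $\ell>I$, so that $\ell\geq7$. Then $G_\ell$ surjects onto each pair of factors, and these factors are perfect, so $G_\ell=\SL_2(\Z_\ell)^n$ by Ribet's lemma (the case $s_{ij}=0$ of \cite[Lemma 2.9]{LomPink}). By Goursat's lemma, $G_\ell/(G\cap\SL_2(\Z_\ell)^n)$ is also a quotient of a closed subgroup of $\prod_{p\neq\ell}\SL_2(\Z_p)^n$. If it were nontrivial it would surject onto $\PSL_2(\F_\ell)$. But by Dickson's classification the only possible non-abelian simple subquotients of $\SL_2(\Z_p)$ are $\PSL_2(\F_p)$ and $A_5$. So $G$ contains $\SL_2(\Z_\ell)^n$.

As $G$ is closed we can take $N=\prod_{\ell\leq I}\ell^{4s+3}$, and $\log N\leq(4s+3)I\log I\leq I^{c_2}\log n$.
\end{proof}

\section{Pairs of elliptic curves}\label{sect_Pairs}

Our unconditional input is the following consequence of the case $n=2$ of \cite[Theorem 1.1]{LomProd}. That theorem bounds the index of the full Galois image in the group of pairs of matrices with equal determinants, which is at least our index. It is phrased in terms of the stable Faltings height, which is at most $h(j)/12+O(1)$.

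\begin{theorem}[Lombardo]\label{thm_Pairs}
There is an absolute constant $\gamma$ such that an admissible pair of height at most $h$ (with $h\geq1$) over a number field of degree $d$ has index at most $(2dh)^\gamma$.
\end{theorem}

The rest of this section is needed only for the conditional statements. The weak Bombieri--Lang conjecture asserts that the rational points of a positive-dimensional variety of general type over a number field are never Zariski dense. We use two of its consequences.
\begin{itemize}
\item[(A)] For a non-CM elliptic curve over a number field $K$, the index of the Galois image in $\GL_2(\widehat\Z)$ is bounded in terms of $[K:\Q]$ \cite[Corollary 1.6]{Turcas}.
\item[(B)] Let $q>12g$, and let $\mathcal A_g(q)$ be the moduli space of principally polarized abelian varieties of dimension $g$ with symplectic level $q$ structure. Then $\#\mathcal A_g(q)(L)$ is bounded in terms of $g$, $q$ and $[L:\Q]$. Indeed every positive-dimensional subvariety of $\mathcal A_g(q)$ is of general type \cite{Brunebarbe}, so that \cite[Theorem 1.7]{AV}, combined with \cite{Abramovich}, applies. The deduction is written out in \cite[Lemma 2.2]{Turcas} for $(g,q)=(2,29)$, and is the same in general.
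\end{itemize}
The next lemma is a variant of the gluing argument used in \cite{Turcas}, which goes back to Frey and Kani. We claim no originality for it or for the proposition that follows.

\begin{lemma}\label{lemma_Gluing}
Assume the weak Bombieri--Lang conjecture. Let $E,E'$ be an admissible pair over $L$ such that the Galois modules $E[\ell^m]$ and $E'[\ell^m]$ are isomorphic. Then $\ell^m$ is bounded in terms of $[L:\Q]$.
\end{lemma}

\begin{proof}
An isomorphism $\varphi$ multiplies the Weil pairing by a unit $\varepsilon$ of $\Z/\ell^m\Z$. The ring of Hamilton quaternions over $\Z/\ell^m\Z$ has at least $\ell^{4m}/4$ units, and the norm maps them onto $(\Z/\ell^m\Z)^\times$. So there are at least $\ell^{3m}/4$ quaternions $z$ of norm $-\varepsilon^{-1}$. We view them as $4\times4$ matrices, satisfying $z^{t}z=-\varepsilon^{-1}$. The graph of $\varphi\otimes z$ is a Galois-stable maximal isotropic subgroup of $(E^4\times E'^4)[\ell^m]$, and the quotient by it is a principally polarized abelian variety $B_z$ over $L$.

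Both $E^4$ and $E'^4$ embed in $B_z$, as its isotypic components. A polarized isomorphism $B_z\to B_{z'}$ over $\overline L$ thus induces polarized automorphisms $\alpha,\beta\in\operatorname{O}_4(\Z)$ of $E^4$ and $E'^4$, and $z'=\beta z\alpha^{-1}$. Hence the $B_z$ fall into at least $\ell^{3m}/(4\cdot384^2)$ geometric isomorphism classes. Choose $q\in\{97,101\}$ different from $\ell$. All the $B_z$ acquire a level $q$ structure over the single field $L(E[q],E'[q])$, and (B) with $g=8$ bounds their number.
\end{proof}

\begin{proposition}\label{prop_UniformPairs}
Assume the weak Bombieri--Lang conjecture. For every $d$ there is an $I(d)$ such that the group $G$ of any admissible pair over a field of degree $d$ satisfies $[\SL_2(\Z_\ell)^2:G_\ell]\leq I(d)$ for all $\ell$.
\end{proposition}

\begin{proof}
Let first $\ell$ be large in terms of $d$. By (A), the image of $G$ in $\PSL_2(\F_\ell)^2$ surjects onto both factors. If it is a proper subgroup, it is the graph of conjugation by some $P\in\GL_2(\F_\ell)$. The full Galois image normalizes this graph, so the two representations modulo $\ell$ satisfy $\rho'=\chi P\rho P^{-1}$ for a character $\chi$, and $\chi^2=1$ on comparing determinants. This contradicts lemma \ref{lemma_Gluing} over the field cut out by $\chi$. So $G$ surjects onto $\PSL_2(\F_\ell)^2$, hence onto the perfect group $\SL_2(\F_\ell)^2$, and $G_\ell=\SL_2(\Z_\ell)^2$ by Serre's lifting lemma \cite[\S 6, Lemme 10]{Serre}.

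Now fix $\ell$, and suppose that the index of $G_\ell$ tends to infinity along a sequence of pairs $E_\nu,E'_\nu$ over fields $K_\nu$ of degree $d$. Let $\Delta\subseteq\GL_2(\Z_\ell)^2$ be the group of pairs with equal determinants, $\Delta(s)$ its kernel of reduction modulo $\ell^s$, and $H_\nu\subseteq\Delta$ the full Galois images. After passing to a subsequence, there is a closed subgroup $H$ of $\Delta$ such that, for each $m$, the groups $H_\nu$ and $H$ agree modulo $\ell^m$ for large $\nu$. By (A) both projections of $H$ are open in $\GL_2(\Z_\ell)$. The Lie algebra of $H$ is then either that of $\Delta$, or the graph of conjugation by some $P\in\GL_2(\Q_\ell)$.

In the first case $H$ contains $\Delta(s)$ for some $s\geq2$. The Frattini subgroup of $\Delta(s)$ is $\Delta(s+1)$, so $H_\nu$ contains $\Delta(s)$ for large $\nu$, against our assumption. In the second case choose $s$ so that $H\cap\Delta(s)$ lies in the graph of conjugation by $P$, and so that $1+\ell^sM_2(\Z_\ell)$ preserves the lattice $P\Z_\ell^2$. Over $L_\nu=K_\nu(E_\nu[\ell^s],E'_\nu[\ell^s])$ this lattice is the Tate module of a curve $E''_\nu$ isogenous to $E'_\nu$. For any $m$ and all large $\nu$, the matrix $P$ induces an isomorphism $E_\nu[\ell^m]\cong E''_\nu[\ell^m]$ over $L_\nu$. The degrees of the $L_\nu$ are bounded, so this contradicts lemma \ref{lemma_Gluing}.
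\end{proof}

\section{Conclusion of the proof}\label{sect_Conclusion}

\subsection{The upper bounds}

\begin{proof}[Proof of theorem \ref{thm_Upper}]
The projection of the group of a family on two factors is the group of the corresponding pair. By theorem \ref{thm_Pairs} we can apply theorem \ref{thm_Adelic} with $I=\max\{5,(2dh)^\gamma\}$, which gives the first bound. The $j(E_i)$ are distinct, and are roots of nonzero integer polynomials of degree at most $d$ with coefficients bounded by $2^de^{dh}$. Hence $\log n\ll d^2h$, and the second bound follows after enlarging $c$. For part (2), use proposition \ref{prop_UniformPairs} in place of theorem \ref{thm_Pairs}.
\end{proof}

\subsection{The lower bounds}

\begin{lemma}\label{lemma_ManyCurves}
For every large integer $t$ and every $n\leq t^{t/3}$ there are a set $S$ of at most $2t^3$ primes, containing $3$, and an admissible family of $n$ curves over $\Q$ of height at most $15t\log t$, such that each curve has a rational point of order $3$ and good reduction outside $S$.
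\end{lemma}

\begin{proof}
We follow the pigeonhole argument of \cite{EST}. The first $t^3$ primes are smaller than $t^{7/2}$. The products of $t$ distinct primes among these form a set of $\binom{t^3}{t}\geq t^{2t}$ integers, all smaller than $X=t^{7t/2}$. There are at least $t^{4t}/4$ pairs $a>b$ in this set, so some positive integer $\delta\leq X$ is equal to $a-b$ for at least $t^{t/2}/4$ of them. Let $S$ consist of the first $t^3$ primes and of the prime factors of $\delta$. Then $|S|\leq t^3+\log_2X\leq2t^3$. We obtain at least $t^{t/2}/4$ distinct rational numbers $u=a/\delta$, of height at most $\log X$, for which $u$ and $1-u=-b/\delta$ are $S$-units.

The curve $y^2+3xy+uy=x^3$ has discriminant $27u^3(1-u)$, hence good reduction outside $S$, and $(0,0)$ is a point of order $3$ on it. Its $j$-invariant is
\[
\frac{27(9-8u)^3}{u^3(1-u)},
\]
a function of degree $4$ in $u$, so it has height at most $4\log X+O(1)\leq15t\log t$. There are $13$ rational CM $j$-invariants. Two geometrically isogenous non-CM curves over $\Q$ become isogenous over $\Q$ after a quadratic twist of one of them, and a $\Q$-isogeny class has at most $8$ members \cite{Kenku}. So at most $52$ values of $u$ give CM curves, and each of the other geometric isogeny classes arises at most $32$ times. It remains to note that $(t^{t/2}/4-52)/32\geq t^{t/3}$.
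\end{proof}

\begin{proof}[Proof of theorem \ref{thm_Lower}]
Let $t$ be the least integer with $t^{t/3}\geq n$. For large $n$ we have $t^{t/4}\leq n$, so the family of lemma \ref{lemma_ManyCurves} has height at most $60\log n$. Moreover $t\leq\log n$, whence $t\geq3\log n/\log\log n$. Set
\[
m=\lfloor t/32\rfloor\geq\frac{\log n}{11\log\log n}.
\]
It suffices to show that the level is at least $3^m$ and the index at least $3^{mn}$.

Let $F=\Q(\mu_3)$ and let $H\subseteq\GL_2(\Z_3)^n$ be the image of $\Gal(\overline\Q/F)$. Over any number field, the group $G$ of the family satisfies $G_3\subseteq H$. In suitable bases, every element of $H$ is upper unipotent modulo $3$ in every factor. Thus $H$ is the Galois group of a pro-$3$ extension of $F$ unramified outside $S$. As $F$ has class number one, every cyclic cubic subextension is generated by the cube root of an $S$-unit. The $S$-units of $F$ modulo cubes have dimension at most $2|S|+1$ over $\F_3$. By the Burnside basis theorem, $H$ is topologically generated by elements $\gamma_1,\ldots,\gamma_r$ with $r+1\leq4t^3+2\leq t^4$.

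Let $\mathcal O$ be the subring of $M_2(\Z/3^m\Z)^n$ generated by the $\gamma_u$. It contains the reduction of $H$ modulo $3^m$, and is additively generated by the words in the $\gamma_u-1$. These elements are strictly upper triangular modulo $3$, so the product of any two of them vanishes modulo $3$, and all words of length at least $2m$ vanish in $\mathcal O$. The number of remaining words is at most
\[
(r+1)^{2m}\leq t^{8m}\leq t^{t/4}\leq n.
\]
Hence the additive group of $\mathcal O$ is generated by $n$ elements.

In particular $|\mathcal O|\leq3^{mn}$. Since $|\SL_2(\Z/3^m\Z)|=8\cdot3^{3m-2}\geq3^{2m}$, the index of the family is at least $3^{mn}$. Finally, suppose that the level is not divisible by $3^m$. Then $H$ contains $\B_3(m-1)^n$, so $\mathcal O$ contains $3^{m-1}\mathfrak{sl}_2(\Z/3^m\Z)^n\cong(\Z/3\Z)^{3n}$. This is impossible for an abelian group with $n$ generators.
\end{proof}

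\begin{proof}[Proof of corollary \ref{cor_Height}]
The lower bound is theorem \ref{thm_Lower} with $n=\lfloor e^{h/60}\rfloor$. Enlarging a family cannot decrease its level, so for the upper bounds we may assume $n\geq2$. They then follow from the two parts of theorem \ref{thm_Upper}, together with the inequality $\log n\ll d^2h$.
\end{proof}

\begin{thebibliography}{KKR16}

\bibitem[Abr97]{Abramovich} D.~Abramovich, \emph{A high fibered power of a family of varieties of general type dominates a variety of general type}, Invent. Math. 128 (1997).

\bibitem[AV96]{AV} D.~Abramovich and J.~F.~Voloch, \emph{Lang's conjectures, fibered powers, and uniformity}, New York J. Math. 2 (1996).

\bibitem[Bru20]{Brunebarbe} Y.~Brunebarbe, \emph{A strong hyperbolicity property of locally symmetric varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020).

\bibitem[EST88]{EST} P.~Erd\H{o}s, C.~L.~Stewart and R.~Tijdeman, \emph{Some diophantine equations with many solutions}, Compositio Math. 66 (1988).

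\bibitem[GL2]{GL2} \emph{An explicit open image theorem for products of abelian varieties of $\GL_2$-type}, preprint, arXiv:2612.49910.

\bibitem[KKR16]{KKR} A.~Kanel-Belov, Y.~Karasik and L.~H.~Rowen, \emph{Computational aspects of polynomial identities}, Vol.~1, 2nd ed., CRC Press, 2016.

\bibitem[Ken82]{Kenku} M.~A.~Kenku, \emph{On the number of $\Q$-isomorphism classes of elliptic curves in each $\Q$-isogeny class}, J. Number Theory 15 (1982).

\bibitem[Lom15]{LomPink} D.~Lombardo, \emph{Pink-type results for general subgroups of $\SL_2(\Z_\ell)^n$}, arXiv preprint, 2015.

\bibitem[Lom16]{LomProd} D.~Lombardo, \emph{An explicit open image theorem for products of elliptic curves}, J. Number Theory 168 (2016).

\bibitem[MW93]{MW} D.~W.~Masser and G.~W\"ustholz, \emph{Galois properties of division fields of elliptic curves}, Bull. London Math. Soc. 25 (1993).

\bibitem[Pin93]{Pink} R.~Pink, \emph{Classification of pro-$p$ subgroups of $\SL_2$ over a $p$-adic ring, where $p$ is an odd prime}, Compositio Math. 88 (1993).

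\bibitem[Rib76]{Ribet} K.~A.~Ribet, \emph{Galois action on division points of abelian varieties with real multiplications}, Amer. J. Math. 98 (1976).

\bibitem[Ser72]{Serre} J.-P.~Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. 15 (1972).

\bibitem[Tur26]{Turcas} G.~C.~Turcas, \emph{On Serre's uniformity question and the Bombieri--Lang conjecture}, preprint, arXiv:2612.13015.

\end{thebibliography}

\end{document}
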